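\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Upper bounds for the Laplacian with weights]
{A short proof of the upper bounds for the spectrum of the Laplacian with weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a bounded domain in a manifold whose Ricci curvature is bounded below, Colbois and El Soufi estimated the Neumann eigenvalues from above, uniformly over conformal metrics and over mass densities of given total mass. We prove their theorem directly from the Bishop--Gromov inequality and the min-max principle. One greedy selection of balls replaces the decomposition theorems of Grigor'yan--Netrusov--Yau, Colbois--Maerten and Hassannezhad. The same construction gives the companion estimate for a variable conductivity.
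\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a bounded domain, with $C^1$ or empty boundary, in a complete Riemannian manifold $(\tilde M,g_0)$ of dimension $n\ge2$. A metric $g$, a mass density $\rho>0$ and a conductivity $\sigma>0$, all continuous on $\overline M$, determine the eigenvalues
\begin{equation}\label{minmax}
\mu_k^g(\rho,\sigma)=\inf_{\substack{E\subset H^1(M)\\ \dim E=k+1}}\ \sup_{u\in E\setminus\{0\}}
\frac{\int_M|\nabla^g u|^2\sigma\,v_g}{\int_M u^2\rho\,v_g},\qquad k\ge0,
\end{equation}
where $v_g$ is the Riemannian measure. We write $|D|_g=v_g(D)$. For smooth data, these numbers form the Neumann spectrum of $-\rho^{-1}\operatorname{div}(\sigma\nabla\,\cdot\,)$, and $\mu_0^g(\rho,\sigma)=0$.

\smallskip
This note is concerned with the main upper bound of Colbois and El Soufi \cite[Theorem 4.1]{CE}. If $Ric_{g_0}\ge-(n-1)g_0$, if $g$ is conformal to $g_0$ and if $\int_M\rho\,v_g=|M|_g$, then
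\begin{equation}\label{intro}
\mu_k^g(\rho,1)\,|M|_g^{\frac2n}\le A_nk^{\frac2n}+B_n|M|_{g_0}^{\frac2n}.
\end{equation}
Already for $\rho=1$, this contains Korevaar's theorem on conformal metrics \cite{K}, in the stronger form due to Hassannezhad \cite{H}.

\smallskip
The proof in \cite{CE} rests on the decomposition theorem \cite[Theorem 2.1]{H}, which in turn combines two constructions. One is the decomposition by annuli of Grigor'yan, Netrusov and Yau \cite{GNY}, which grew out of \cite{K,GY}. The other is the decomposition at a fixed scale of Colbois and Maerten \cite{CM}. Two kinds of sets result, each with its own test functions and its own estimate. As far as we know, every existing proof of \eqref{intro} follows this route (see also \cite{CP}), and the annuli of \cite{GNY} are still the starting point in recent work on bounds of Korevaar type \cite{CPV,Y}.

\smallskip
The difficulty in those constructions is to produce sets which are disjoint and which \emph{each} have a simple shape, so that each test function has small energy. We drop the requirement on the shape and control only the \emph{sum} of the energies. It is then enough to repeat one step: choose a ball which is the heaviest of its radius, and delete the concentric ball of triple radius. Each chosen ball carries a test function, cut off around the balls chosen before it. Such a function may have many holes, and a hole may be shared by many functions. But the functions live on disjoint sets, so each ball is paid for only once in the total energy.

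\smallskip
Several ingredients are borrowed. Comparing a heaviest set with its neighborhood by a covering argument is the idea of \cite{CM}. At a fixed radius, the rule ``take the heaviest ball and delete its triple'' also appears in the clustering algorithm of \cite{CKMN}. Treating concentrations of mass from small scales to large ones goes back to \cite{K,GY,GNY}. We combine cut-off functions as in the usual proof that capacity is subadditive, and the final use of H\"older's inequality and conformal invariance is classical \cite{EI,K,CE}. What we add is the observation that, once energies are summed, the greedy selection with a variable radius is sufficient by itself.

\smallskip
Section \ref{prelim} records two elementary lemmas. In Section \ref{above} we prove \eqref{intro} with explicit constants (Theorem \ref{thm-rho}). A few more lines give the estimate \cite[Theorem 4.2]{CE} for $\mu_k^g(1,\sigma)$ (Theorem \ref{thm-sigma}), which is obtained in \cite{CE} by a separate argument.

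\section{Preliminary facts}\label{prelim}

Assume that $Ric_{g_0}\ge-(n-1)g_0$. The distance $d$ and the open balls $B(x,r)$ are always those of $(\tilde M,g_0)$. By the Hopf--Rinow theorem, bounded sets are relatively compact, and the sphere $\{d(x,\cdot)=r\}$ lies in the image under $\exp_x$ of a Euclidean sphere. In particular, spheres have zero volume.

Let $V(s)$ be the volume of a ball of radius $s$ in the hyperbolic space $\mathbb H^n$. The ratio $V(s)/s^n$ is increasing, and its limit at $0$ is the volume $\omega_n\le 2^n$ of the Euclidean unit ball. The Bishop--Gromov theorem (see \cite{Ch}) states that, for every $y\in\tilde M$, the function $s\mapsto|B(y,s)|_{g_0}/V(s)$ is nonincreasing and at most $1$. Set
$$N=2^nV(7)/\omega_n .$$

\begin{lem}\label{BG}
For $x\in\tilde M$ and $0<r\le1$, the ball $B(x,3r)$ has $g_0$-volume at most $Nr^n$ and is covered by at most $N$ balls of radius $r$.
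\end{lem}

\begin{proof}
The volume is at most $V(3r)\le V(3)r^n\le Nr^n$. Let $y_1,\dots,y_q$ be points of $B(x,3r)$ at mutual distance at least $r$. The balls $B(y_i,r/2)$ are disjoint and contained in $B(x,4r)$. Since $B(x,4r)\subset B(y_i,7r)$, each of them fills a fraction at least $V(r/2)/V(7r)\ge1/N$ of the volume of $B(x,4r)$. Hence $q\le N$. When $q$ is maximal, the balls $B(y_i,r)$ cover $B(x,3r)$.
\end{proof}

Recall that the gradient of a Lipschitz function vanishes almost everywhere on each of its level sets (see \cite{EG}). This has two consequences. First, the gradient of a minimum of finitely many Lipschitz functions equals, at almost every point, the gradient of one of them. Second, call Lipschitz functions $u_1,\dots,u_J$ \emph{disjoint} if $u_iu_j=0$ for $i\ne j$. Then, at almost every point, at most one of their gradients is nonzero.

\begin{lem}\label{sum}
Let $u_1,\dots,u_J$ be disjoint Lipschitz functions on $\overline M$ such that $\int_Mu_j^2\rho\,v_g\ge a_j$, where $0<a_j\le m$. Then
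$$\mu_k^g(\rho,\sigma)\Big(\sum_{j}a_j-km\Big)\le\sum_j\int_M|\nabla^gu_j|^2\sigma\,v_g .$$
\end{lem}

\begin{proof}
The $u_j$ are nonzero and orthogonal for both quadratic forms in \eqref{minmax}. So at most $k$ of them have a Rayleigh quotient strictly less than $\mu_k^g(\rho,\sigma)$, and the corresponding $a_j$ add up to at most $km$. Each of the others satisfies $\mu_k^g(\rho,\sigma)\,a_j\le\int_M|\nabla^gu_j|^2\sigma\,v_g$, and we add these inequalities.
\end{proof}

\section{Bounding $\mu_k(\rho,1)$ and $\mu_k(1,\sigma)$ from above}\label{above}

In both theorems below, $M$ is a bounded domain with $C^1$ or empty boundary in a complete Riemannian manifold of dimension $n\ge2$, and $k\ge0$ is an integer. The constants are
$$A_n=2N\,(2N^2)^{\frac2n},\qquad B_n=2N .$$

\begin{thm}[{\cite[Theorem 4.1]{CE}}]\label{thm-rho}
Suppose that the ambient manifold $(\tilde M,g_0)$ satisfies $Ric_{g_0}\ge-(n-1)g_0$. If $g$ is a metric on $M$ conformal to $g_0$ and $\rho$ is a density with $\int_M\rho\,v_g=|M|_g$, then
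$$\mu_k^g(\rho,1)\le\frac1{|M|_g^{\frac2n}}\left(A_nk^{\frac2n}+B_n|M|_{g_0}^{\frac2n}\right).$$
\end{thm}

When $M$ is closed, taking $\rho=1$ and the infimum over all admissible $g_0$ in the conformal class of $g$ gives Hassannezhad's inequality \cite{H}.

\begin{thm}[{\cite[Theorem 4.2]{CE}}]\label{thm-sigma}
Suppose that the ambient manifold $(\tilde M,g)$ satisfies $Ric_{g}\ge-(n-1)\kappa\,g$ with $\kappa>0$. If $\sigma$ is a density with $\int_M\sigma\,v_g=|M|_g$, then
$$\mu_k^g(1,\sigma)\le A_n\left(\frac k{|M|_g}\right)^{\frac2n}+B_n\kappa .$$
\end{thm}

Both statements are trivial for $k=0$, so we fix $k\ge1$.

\medskip
\noindent\textit{The construction.}
Let $Ric_{g_0}\ge-(n-1)g_0$, let $g=\phi^2g_0$ on $M$ with $\phi>0$, and let $\rho$ and $\sigma$ be any two densities. Put
$$\nu=\rho\,v_g,\qquad m=\frac{\nu(M)}{2Nk}.$$

\begin{lem}\label{greedy}
There are finitely many balls $B(x_j,r_j)$, $1\le j\le J$, with $0<r_j\le1$, such that the sets
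$$F_j=\big(M\cap B(x_j,r_j)\big)\setminus\bigcup_{i<j}B(x_i,3r_i)$$
have the following properties:
\begin{itemize}
\item[(i)] $0<\nu(F_j)\le m$, and $\nu(F_j)=m$ whenever $r_j<1$;
\item[(ii)] at most $2Nk$ indices $j$ satisfy $r_j<1$;
\item[(iii)] $\sum_j\nu(F_j)\ge\nu(M)/N$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that the first $j-1$ balls have been chosen, and let $M_j=M\setminus\bigcup_{i<j}B(x_i,3r_i)$. If $\nu(M_j)=0$, we stop. Otherwise, consider
$$h(r)=\max_{x\in\tilde M}\nu\big(M_j\cap B(x,r)\big),\qquad0\le r\le1 .$$
Since spheres have zero volume, $\nu(M_j\cap B(x,r))$ is continuous in $(x,r)$ by dominated convergence. It vanishes for $x$ outside a fixed compact set. Thus the maximum is attained and $h$ is continuous, with $h(0)=0<h(1)$.

If $h(1)\le m$, take $r_j=1$. If not, take $r_j\in(0,1)$ with $h(r_j)=m$. Let $x_j$ be a point where the maximum $h(r_j)$ is attained. Then $\nu(F_j)=h(r_j)$, which gives (i). Covering $B(x_j,3r_j)$ as in Lemma \ref{BG}, we also get
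\begin{equation}\label{loss}
\nu(M_j)-\nu(M_{j+1})=\nu\big(M_j\cap B(x_j,3r_j)\big)\le Nh(r_j)=N\nu(F_j).
\end{equation}

The sets $F_j$ are disjoint, so by (i) at most $\nu(M)/m=2Nk$ steps have $r_j<1$. This is (ii). The sets $F_j$ with $r_j=1$ are nonempty subsets of the compact set $\overline M$ at mutual distance at least $2$, so they too are finite in number. The process therefore stops, with $\nu(M_{J+1})=0$, and summing \eqref{loss} gives (iii).
\end{proof}

\begin{lem}\label{key}
For these balls, let $w=\max_{j}\,r_j^{-1}\mathbf 1_{B(x_j,3r_j)}$. Then
\begin{equation}\label{main}
\mu_k^g(\rho,\sigma)\int_M\rho\,v_g\le2N\int_M\Big(\frac w\phi\Big)^2\sigma\,v_g .
\end{equation}
\end{lem}

\begin{proof}
Put $t_j=d(x_j,\cdot)/r_j$ and $\chi(s)=\min\{1,\max\{0,s\}\}$, and define
$$u_j=\min\big\{\chi(2-t_j),\ \chi(t_1-2),\dots,\chi(t_{j-1}-2)\big\}.$$
On $F_j$ we have $t_j<1$ and $t_i\ge3$ for all $i<j$. Hence $u_j=1$ there, and $\int_Mu_j^2\rho\,v_g\ge\nu(F_j)$. For $i<j$, the function $u_i$ vanishes where $t_i\ge2$, while $u_j$ vanishes where $t_i\le2$. So the $u_j$ are disjoint.

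The functions $\chi(2-t_i)$ and $\chi(t_i-2)$ are $r_i^{-1}$-Lipschitz and constant outside $B(x_i,3r_i)$. Hence $|\nabla^{g_0}u_j|\le w$ almost everywhere, for every $j$. Since at almost every point at most one of these gradients is nonzero,
$$\sum_j|\nabla^gu_j|^2=\phi^{-2}\sum_j|\nabla^{g_0}u_j|^2\le\Big(\frac w\phi\Big)^2\qquad\text{a.e. in }M .$$
We conclude by Lemma \ref{sum} with $a_j=\nu(F_j)$. It applies by (i), and (iii) gives $\sum_ja_j-km\ge\nu(M)/(2N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rho}]
We have $w^n\le1+\sum_{r_j<1}r_j^{-n}\mathbf 1_{B(x_j,3r_j)}$. By (ii) this sum has at most $2Nk$ terms, and by Lemma \ref{BG} each term has $v_{g_0}$-integral at most $N$. Since $v_g=\phi^nv_{g_0}$,
$$\int_M\Big(\frac w\phi\Big)^nv_g=\int_Mw^n\,v_{g_0}\le|M|_{g_0}+2N^2k .$$
Now \eqref{main} with $\sigma=1$ and H\"older's inequality give
$$\mu_k^g(\rho,1)\,|M|_g\le2N\big(|M|_{g_0}+2N^2k\big)^{\frac2n}\,|M|_g^{1-\frac2n}.$$
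The theorem follows because $(a+b)^{2/n}\le a^{2/n}+b^{2/n}$ for $a,b\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sigma}]
Replacing $g$ by $\kappa g$ divides both $\mu_k^g(1,\sigma)$ and $|M|_g^{-2/n}$ by $\kappa$ and preserves the mean value of $\sigma$. So we may assume $\kappa=1$ and use the construction with $g_0=g$, $\phi=1$ and $\rho=1$. If $r_j<1$, then (i) and Lemma \ref{BG} give
$$\frac{|M|_g}{2Nk}=|F_j|_g\le Nr_j^n .$$
Hence $w^2\le1+\big(2N^2k/|M|_g\big)^{2/n}$ everywhere. Inserting this bound in \eqref{main} and dividing by $|M|_g=\int_M\sigma\,v_g$ finishes the proof.
\end{proof}

\begin{rem}
The proofs use neither the regularity of $\partial M$ nor the continuity of the data up to the boundary. It is enough that $|M|_g$ be finite and that the densities be integrable. Indeed, the $u_j$ are bounded and $|\nabla^gu_j|\le w/\phi\in L^n(v_g)$, so they still belong to $H^1(M,g)$.
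\end{rem}

\begin{rem}
The sets $F_j$ are in general not annuli, so we do not reprove the decomposition theorem of \cite{GNY}. The argument shows that the estimates above do not need it.
\end{rem}

\end{document}
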